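# Central Elements of Nilpotent Lie Algebras in Characteristic Two Act Nontrivially on Cohomology

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

Let $L$ be a finite dimensional Lie algebra over a field $\mathbb K$, with center $Z$. Interior multiplication by $z\in Z$ induces an operator $i_z$ of degree $-1$ on $H^*(L)$, and these operators make $H^*(L)$ a module over $\Lambda Z$. Cairns and Jessup [CJ1] called this the *central representation*. They studied it in connection with Halperin's toral rank conjecture [H], which predicts that $\dim H^*(L)\ge 2^{\dim Z}$ when $L$ is nilpotent. Working over $\mathbb R$, they conjectured that the central representation of a nonzero nilpotent Lie algebra is never trivial, that is, $i_z\neq 0$ for at least one $z$. They checked this for several classes of algebras, and two further cases have since been established. The first is due to Pestov [P].

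THEOREM: *The central representation of a real two-step nilpotent Lie algebra is nontrivial.* ∎

The second is due to Cairns, Jessup and Nikolayevsky [CJN].

THEOREM: *Let $L$ be a one-dimensional central extension of a real nilpotent Lie algebra having an abelian ideal of codimension one. Then the central representation of $L$ is nontrivial.* ∎

The conjecture makes sense over any field, but to our knowledge there is no field over which it was known for all nilpotent algebras. We settle it over every field of characteristic two, and for each central element separately.

THEOREM: *Let $L$ be a nilpotent Lie algebra over a field of characteristic two. Then every nonzero central element $z$ acts nontrivially on $H^*(L)$, and*
$$\operatorname{rank} i_z=\dim H^*(L)-\dim H^*(L/\mathbb Kz).$$ ∎

This comes from a result valid in all characteristics. Write $e\in H^2(L/\mathbb Kz)$ for the class of the central extension determined by $z$.

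THEOREM: *If $L$ is nilpotent and $e^2=0$, then $i_z\ne0$.* ∎

Both theorems also hold with coefficients in any nonzero nilpotent module annihilated by $z$. In characteristic zero a different argument gives the following extension of Pestov's theorem.

THEOREM: *Let $L$ be any finite dimensional Lie algebra over a field of characteristic zero. Then every central element outside $[L,[L,L]]$ acts nontrivially on $H^*(L)$.* ∎

We do not prove the original conjecture over $\mathbb R$ in full. The last section describes the case which remains open.

In §1 we translate the problem into a question about the Jordan blocks of multiplication by $e$. In §2 we show that the cohomology of a nilpotent Lie algebra cannot be made to vanish by twisting with a closed form of odd degree at least three. In §3 we show that such a twisting would exist if $e^2=0$ and $i_z=0$, and we give the argument for characteristic zero. The consequences are collected in §4.

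## §1 THE CENTRAL REPRESENTATION

All Lie algebras and modules are finite dimensional. A module is *nilpotent* if every element of the algebra acts on it nilpotently. We write $C^*(L,N)=\Lambda L^*\otimes N$ for the Chevalley–Eilenberg complex, and omit the symbol $\wedge$.

Fix a nonzero $z\in Z$, put $B=L/\mathbb Kz$, and let $N$ be a $B$-module. Choose $\zeta\in L^*$ with $\zeta(z)=1$. Then $\omega=d\zeta$ is a closed element of $\Lambda^2B^*$, and its class $e\in H^2(B)$ does not depend on $\zeta$. We have
$$C^*(L,N)=C^*(B,N)\oplus\zeta\,C^*(B,N),$$
$$d(a+\zeta b)=da+\omega b-\zeta\,db,\qquad i_z(a+\zeta b)=b .$$
This gives the Gysin sequence

1.1
$$\cdots\to H^{j-2}(B,N)\xrightarrow{\ e\ }H^j(B,N)\xrightarrow{\ \pi^*}H^j(L,N)\xrightarrow{\ \partial\ }H^{j-1}(B,N)\xrightarrow{\ e\ }\cdots$$

Here $\partial[a+\zeta b]=[b]$, so that $i_z=\pi^*\partial$ on cohomology.

Set $M=H^*(B,N)$. Multiplication by $e$ is a nilpotent operator on $M$. Let $m_j$ be the number of its Jordan blocks of size $j$.

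LEMMA 1.2: *The rank of $i_z$ on $H^*(L,N)$ is $m_1$. If $e^2=0$, then*
$$m_1=\dim H^*(L,N)-\dim H^*(B,N).$$

PROOF: By 1.1 the image of $\partial$ is $\ker e$, and the kernel of $\pi^*$ is $eM$. Hence the image of $i_z$ is isomorphic to $\ker e/(\ker e\cap eM)$, which has dimension $m_1$.

The same sequence gives $\dim H^*(L,N)=2\sum_j m_j$, while $\dim M=\sum_j jm_j$. If $e^2=0$, only $m_1$ and $m_2$ can be nonzero, and the difference is $m_1$. ∎

Our task is therefore to find a block of size one. When $L$ is graded, we may first discard every weight which is not proportional to that of $z$. The construction is of the same kind as those in [PT] and [CJ2].

LEMMA 1.3: *Let $L=\bigoplus_\gamma L_\gamma$ be nilpotent and graded by a rational vector space, and let $z\in L_\theta$ be central. Put $L'=\bigoplus_{\gamma\in\mathbb Q\theta}L_\gamma$. If $z$ acts nontrivially on $H^*(L')$, then it acts nontrivially on $H^*(L)$.*

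PROOF: Choose a $\mathbb Q$-valued linear function $f$ which vanishes on $\theta$ and on no weight of $L$ outside $\mathbb Q\theta$. Splitting by the sign of $f$ gives $L=L_-\oplus L'\oplus L_+$.

Assign the level $f(\gamma)$ to $L_\gamma^*$, and extend this to a grading of $\Lambda L^*$. Both $d$ and $i_z$ preserve levels. The summand of highest level is $\nu\,\Lambda L'^*$, where $\nu$ spans the top exterior power of $L_+^*$.

In particular $d\nu=\nu\lambda$ for some $\lambda\in L'^*$. For $x\in L'$, Cartan's formula gives
$$i_x\,d\nu=-\operatorname{tr}(\operatorname{ad}x|_{L_+})\,\nu=0,$$
since $L$ is nilpotent. Thus $\lambda=0$.

For $a\in\Lambda L'^*$, the differentials of $a$ computed in $L$ and in $L'$ differ by terms divisible by an element of $L_+^*$, and $\nu$ annihilates these terms. So, up to signs and a shift in degree, $a\mapsto\nu a$ identifies $C^*(L')$ with a direct summand of $C^*(L)$, compatibly with $d$ and $i_z$. ∎

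## §2 TWISTED COHOMOLOGY

Let $u\in\Lambda^sL^*$ be closed, with $s$ odd and $s\ge3$. A form of odd degree has square zero in every characteristic, so
$$d_u(c)=dc+uc$$
defines a differential on $C^*(L,N)$. We denote its cohomology, which is graded only mod 2, by $H(L,N;u)$.

**Nonvanishing**

The next argument adapts Dixmier's induction [D] for ordinary cohomology.

LEMMA 2.1: *If $L$ is nilpotent and $N$ is a nonzero nilpotent $L$-module, then $H(L,N;u)\neq0$.*

PROOF: We use induction on $\dim L$. If $L=0$, the complex is $N$ with zero differential.

Otherwise choose an ideal $I$ of codimension one and an element $x\notin I$. Let $\xi\in L^*$ vanish on $I$ and satisfy $\xi(x)=1$. Then $d\xi=0$. Identifying $\Lambda I^*$ with the forms annihilated by $i_x$, we have
$$C^*(L,N)=C^*(I,N)\oplus\xi\,C^*(I,N),$$
$$d(a+\xi b)=d_Ia+\xi(\mathcal L_xa-d_Ib),$$
where $\mathcal L_x$ is the natural action of $x$ on $C^*(I,N)$.

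Write $u=u_0+\xi u_1$ with $u_0,u_1\in\Lambda I^*$. The form $u_0$ is the restriction of $u$ to $I$, so it is closed on $I$. Put
$$\delta=d_I+u_0,\qquad T=\mathcal L_x+u_1 .$$
Then
$$d_u(a+\xi b)=\delta a+\xi(Ta-\delta b).$$
Since $d_u^2=0$, the operator $T$ commutes with $\delta$. The formula then exhibits the twisted complex of $L$, up to a shift, as the mapping cone of $T$ on the twisted complex of $I$. Consequently $H(L,N;u)$ vanishes only if $T$ is invertible on $H(I,N;u_0)$.

Now $x$ acts nilpotently on $I$ and on $N$, so $\mathcal L_x$ is nilpotent. It also preserves degrees, whereas multiplication by $u_1$ raises them by $s-1>0$. Hence $T$ is nilpotent. By induction $H(I,N;u_0)\ne0$, and a nilpotent operator on a nonzero space is not invertible. ∎

**A criterion for vanishing**

The following is the usual spectral sequence argument for twisted cohomology, written out directly.

LEMMA 2.2: *Suppose that the kernel of multiplication by $[u]$ on $H^*(L,N)$ equals its image. Then $H(L,N;u)=0$.*

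PROOF: Let $c\neq 0$ satisfy $d_uc=0$, and let $c_j$ be its component of lowest degree. The components of $d_uc$ in degrees $j+1$ and $j+s$ give
$$dc_j=0,\qquad uc_j+dc_{j+s-1}=0 .$$
Thus $[u][c_j]=0$. By hypothesis $c_j=ub+db'$, where $b$ is closed of degree $j-s$ and $b'$ has degree $j-1$. Then
$$d_u(b+b')=c_j+ub',$$
so all components of $c-d_u(b+b')$ have degree greater than $j$. Degrees are bounded by $\dim L$, so repeating this step shows that $c$ is $d_u$-exact. ∎

## §3 THE JORDAN BLOCKS OF THE EXTENSION CLASS

We return to the notation of §1.

THEOREM 3.1: *Let $L$ be nilpotent and let $N$ be a nonzero nilpotent $B$-module. Suppose that $e^m=0$ in $H^*(B)$, where $m\ge2$. Then multiplication by $e$ on $H^*(B,N)$ has a Jordan block of size less than $m$.*

PROOF: Choose $\beta\in\Lambda^{2m-1}B^*$ with $d\beta=\omega^m$, and put
$$u=\zeta\omega^{m-1}-\beta .$$
This is a closed form on $L$ of degree $2m-1\ge3$. If $a\in C^*(B,N)$ is closed, the coefficient of $\zeta$ in $ua$ is $\omega^{m-1}a$. Therefore

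3.2
$$\partial\big([u]\cdot\pi^*[a]\big)=e^{m-1}[a].$$

Assume that every block has size exactly $m$, and let $t\ge0$ be the number of blocks. Then $e^{m-1}$ has rank $t$ on $M$. By 3.2, multiplication by $[u]$ on $H^*(L,N)$ has rank at least $t$.

On the other hand $\dim H^*(L,N)=2t$ by 1.1, and $[u]^2=0$. It follows that the kernel and image of $[u]$ coincide. Lemma 2.2 now gives $H(L,N;u)=0$, contradicting Lemma 2.1. ∎

COROLLARY 3.3: *Let $L$ and $N$ be as above. If $e^2=0$, then $z$ acts nontrivially on $H^*(L,N)$. The hypothesis $e^2=0$ holds in each of the following cases:*

(a) *$\mathbb K$ has characteristic two;*

(b) *$z\notin[I,I]$ for some ideal $I\subset L$ of codimension one.*

PROOF: The first assertion follows from Theorem 3.1 with $m=2$, together with Lemma 1.2.

In case (a), write $\omega=\sum\omega_i$ with each $\omega_i$ a product of two linear forms. The $\omega_i$ commute and have square zero, so $\omega^2=2\sum_{i<j}\omega_i\omega_j=0$.

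In case (b), choose $\zeta$ to vanish on $[I,I]$. Then $\omega$ vanishes on $I\times I$, so it is divisible by a linear form with kernel $I$. Again $\omega^2=0$. ∎

When $e^2\neq0$, Theorem 3.1 need not produce a block of size one. However, if $e$ is decomposable, a trace argument controls all the block sizes. Nilpotency of $L$ is not needed here.

THEOREM 3.4: *Suppose that $\operatorname{char}\mathbb K\neq2$ and that $e=\sum x_iy_i$ with $x_i,y_i\in H^1(B)$. If $m_j=0$ for some $j\ge1$, then the integer $\sum_{a>j}m_a$ is zero in $\mathbb K$. In particular, in characteristic zero every block size smaller than the largest one occurs.*

PROOF: Consider the subspace
$$W=\ker(e^2)\cap e^{j-1}M .$$
A block of size less than $j$ contributes nothing to $W$. A block of size greater than $j$ contributes its two-dimensional submodule. Since there are no blocks of size $j$, the space $W$ is a free module of rank $r=\sum_{a>j}m_a$ over the commutative ring $R=\mathbb K[\epsilon]/(\epsilon^2)$, with $\epsilon$ acting as $e$.

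Multiplication by $x_i$ or $y_i$ commutes with $e$, so it preserves $W$ and is $R$-linear. As $x_iy_i=-y_ix_i$, the ordinary (ungraded) trace over $R$ satisfies
$$\operatorname{tr}_R(x_iy_i)=\operatorname{tr}_R(y_ix_i)=-\operatorname{tr}_R(x_iy_i).$$
Each of these traces is therefore zero. Summing over $i$ gives $r\epsilon=\operatorname{tr}_R(e)=0$, so $r=0$ in $\mathbb K$. ∎

COROLLARY 3.5: *Let $L$ be any Lie algebra in characteristic zero, and let $z\notin[L,[L,L]]$ be central. Then $z$ acts nontrivially on $H^*(L)$.*

PROOF: Choose $\zeta$ to vanish on $[L,[L,L]]$. Then $\omega(x,y)=-\zeta([x,y])$ is zero whenever $x\in[L,L]+\mathbb Kz$. So $\omega$ is pulled back from $B/[B,B]$, and is a sum of products of closed linear forms on $B$.

Since $H^*(B)\ne0$, Theorem 3.4 gives $m_1\ne0$. Now apply Lemma 1.2. ∎

REMARK 3.6: The conclusion of Theorem 3.4 has the same form as a conjecture of Rickard on modules of constant Jordan type for elementary abelian $p$-groups. Benson [B] proved that conjecture in the case of a missing block of size one. We do not use his result.

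## §4 CONSEQUENCES AND CLOSING REMARKS

Lemma 1.2 and Corollary 3.3(a) together give our main result.

THEOREM 4.1: *Let $L$ be a nilpotent Lie algebra over a field of characteristic two, let $z$ be a nonzero central element, and let $N$ be a nonzero nilpotent $L/\mathbb Kz$-module. Then the rank of $i_z$ on $H^*(L,N)$ is*
$$\dim H^*(L,N)-\dim H^*(L/\mathbb Kz,N)>0 .$$
*In particular, the map $Z\to\operatorname{End}H^*(L)$ is injective.* ∎

Every nonzero ideal of a nilpotent Lie algebra meets the center. Induction on the dimension of the ideal therefore gives a monotonicity statement.

COROLLARY 4.2: *In characteristic two, every proper quotient of a nilpotent Lie algebra has strictly smaller total Betti number than the algebra itself.* ∎

Theorem 4.1 also yields a case of the conjecture over $\mathbb R$.

COROLLARY 4.3: *Let $\mathfrak L$ be a nilpotent Lie ring which is free of finite rank over $\mathbb Z$. If $H^*(\mathfrak L,\mathbb Z)$ has no 2-torsion, then every nonzero central element of $\mathfrak L\otimes\mathbb R$ acts nontrivially on its cohomology.*

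PROOF: Localize at 2. Then $H^*(\mathfrak L)$ is a free $\mathbb Z_{(2)}$-module, and its reduction mod 2 is $H^*(\mathfrak L/2\mathfrak L)$.

The center of $\mathfrak L$ is a saturated sublattice. Hence any nonzero central element is a power of 2 times a central element $z$ whose reduction mod 2 is nonzero. By Theorem 4.1, $i_z$ is nonzero mod 2, so it is nonzero on $H^*(\mathfrak L)$.

Thus the center of $\mathfrak L$ injects into $\operatorname{End}H^*(\mathfrak L)$, and this remains true after tensoring with $\mathbb R$. ∎

The proof of Theorem 4.1 does not carry over to characteristic zero, as the Heisenberg algebra of dimension $2n+1$ shows. In characteristic zero the Lefschetz decomposition gives blocks of every size from $1$ to $n+1$, and the total Betti number is $2\binom{2n+1}{n}$. For $n=4$ this is $252$, while the abelian quotient has total Betti number $256$. So Corollary 4.2 is false there. In characteristic two, the Künneth formula gives $m_1=2^n$ and total Betti number $4^n+2^n$; the individual Betti numbers were computed by Sköldberg [S].

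In characteristic zero, Lemma 1.3 and Corollaries 3.3 and 3.5 leave only the following case.

THEOREM 4.4: *Over a field of characteristic zero, suppose that some nilpotent Lie algebra has a nonzero central element acting trivially on cohomology. Choose such a pair $(L,z)$ with $\dim L$ minimal. Then $z\in[L,[L,L]]$ and $e^2\ne0$. Moreover, in any grading of $L$ by a rational vector space for which $z$ is homogeneous, all weights are rational multiples of the weight of $z$.* ∎

We do not know whether such a pair exists. If none does, the conjecture of Cairns and Jessup holds in characteristic zero, for each central element separately.
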